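\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{dem}[1][]{\par\noindent{\bf Proof #1: }}{\hfill\rule{2mm}{3mm}\par\vskip 2ex}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Densities for nonlinear SDEs driven by L\'evy processes:\\ the iterated logarithm threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic differential equations of McKean-Vlasov type, in any dimension, driven by a general L\'evy process. The coefficients are locally Lipschitz in space and the one multiplying the noise has full rank. Let $r^2V(r)$ be the smallest eigenvalue of the covariance of the noise once the jumps larger than $r$ are removed. We prove that the time-marginals have densities as soon as $V(r)/\log\log(1/r)\to+\infty$ when $r\to0$. The L\'evy measure may be purely atomic. This threshold is sharp and, to our knowledge, new even for the L\'evy process itself. The proof follows the entropy of the marginals at all scales simultaneously. It also covers every L\'evy measure with an infinite absolutely continuous part, and so contains the theorem of Jourdain, M\'el\'eard and Woyczynski. Finally, we show that a driving process with smooth densities may produce singular marginals.
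\end{abstract}

\noindent We are interested in the time-marginals of the nonlinear equation
\begin{equation}\label{eds}
X_t=X_0+\int_0^tb(X_s,P_s)ds+\int_0^t\sigma(X_{s^-},P_s)dZ_s,\qquad P_s=\mbox{law of }X_s,\quad t\in[0,T].
\end{equation}
Here $X$ takes values in $\R^k$, $\sigma$ takes values in $\R^{k\times d}$, and $Z$ is a L\'evy process in $\R^d$ with Gaussian covariance $a$, possibly zero, and L\'evy measure $\beta$. No moment is assumed to be finite.

Jourdain, M\'el\'eard and Woyczynski \cite{JMW} proved that $P_t$ has a density for $t>0$ in the following situation. The dimensions are $k=d=1$, the drift is zero, and $\sigma$ does not vanish and has two bounded derivatives in $x$. The process $Z$ is of pure jump type, and near the origin $\beta$ has a $C^2$ density of infinite mass, subject to several technical conditions. Our aim is to find out how much noise is really needed. We measure it by
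$$
M(r)=a+\int_{|y|\leq r}yy^*\beta(dy),\qquad V(r)=\frac1{r^2}\min_{|e|=1}e^*M(r)e .
$$
The main result, Theorem \ref{density}, gives a density in any dimension, for locally Lipschitz coefficients with $\sigma$ non-degenerate, when
\begin{equation}\label{loglog}
\lim_{r\to0}\frac{V(r)}{\log\log(1/r)}=+\infty .
\end{equation}
It reaches the same conclusion under an integral variant of \eqref{loglog}, and whenever the absolutely continuous part of $\beta$ is infinite.

Let us compare this with earlier work. For regular L\'evy measures, Fournier and Giet \cite{FG} treated absolutely continuous $\beta$ without Malliavin calculus. Bouleau and Denis \cite{BD} allowed $C^1$ Lipschitz coefficients, including in the McKean-Vlasov case, when $\beta$ carries a suitable Dirichlet form. For arbitrary singular $\beta$ and It\^o equations with non-constant $\sigma$, the results we know of require a power lower bound such as $V(r)\geq cr^{-\alpha}$: see Picard \cite{Pi}, Fournier and Printems \cite{FP}, Debussche and Fournier \cite{DF}, and the related condition in \cite{FJR}. These papers obtain smoother densities, or allow H\"older coefficients, and we do neither. Even for a one-dimensional L\'evy process, the best conditions on $V$ known to us are Kallenberg's $V(r)/\log(1/r)\to+\infty$ \cite{Ka} and, for symmetric $\beta$, the condition $\int_0^1\frac{dr}{rV(r)}<+\infty$ of Alishahi and Salavati \cite{AS}. Theorem \ref{density} weakens both and extends them to \eqref{eds}. A different mechanism, regularization by a non-degenerate drift, is studied in \cite{NS,Ku}.

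The first section states the assumptions on the coefficients and reduces the problem to bounded coefficients and small jumps.

The second section contains the main theorem and its proof. We split the entropy of $P_t$ into the contributions of the dyadic scales and show that the noise dissipates the contribution of scale $r$ at a rate of order $V(r)$, in a cumulative sense. Entropy at a given scale is a tool of Hochman \cite{Ho} and Varj\'u \cite{Va} for self-similar measures, and the idea of obtaining a density from summable roughness over the scales comes from Kittle \cite{Ki}. Our commutator bounds are in the spirit of DiPerna and Lions \cite{DL}, and our time-dependent weights imitate Gross's proof of hypercontractivity \cite{Gr}.

In the third section we apply the theorem to nonlinear Fokker-Planck equations and give two counterexamples with atomic L\'evy measures. The first shows that no finite lower bound can replace the infinite limit in \eqref{loglog}. The second concerns the implication ``$Z_t$ has a density $\Rightarrow$ $X_t$ has a density'', proved by Nourdin and Simon \cite{NS} for one-dimensional additive and Marcus equations. It fails for It\^o equations.

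\medskip
\noindent{\bf Notations :} The letters $c,C$ stand for positive constants whose values may vary. Matrices carry the operator norm and symmetric matrices the usual order. We set $\la z\ra=1+|z|$ and $m=k+4$. For a function $f$ on $\R^k$ we write $f_{[j]}(x)=2^{jk}f(2^jx)$. For probability densities,
$$
h(f)=-\int f\log f,\qquad H(f|g)=\int f\log\frac fg,\qquad I(f)=\int\frac{|\nabla f|^2}{f}.
$$
The metric $d_1$ on the set ${\mathcal P}(\R^k)$ of probability measures is that of \cite{JMW}: $d_1^2(\mu,\nu)$ is the infimum of $\E(|X-Y|^2\wedge1)$ over the couplings of $\mu$ and $\nu$.

\section{The nonlinear process and its localization}

We fix a solution of \eqref{eds}, that is, a c\`adl\`ag process satisfying the equation and adapted to a filtration for which $Z$ is a L\'evy process. Put $b_t(x)=b(x,P_t)$ and $\sigma_t(x)=\sigma(x,P_t)$. Let $U$ be an open subset of $\R^k$, the main case being $U=\R^k$.

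\medskip
\noindent{\bf Hypotheses (H):}

{\bf 1.} The functions $b_t(x)$ and $\sigma_t(x)$ are Borel in $(t,x)$.

{\bf 2.} On each closed ball $B\subset U$, they are bounded and Lipschitz in $x$, uniformly in $t$.

{\bf 3.} For each such ball there is $\lambda>0$ such that $\sigma_t\sigma_t^*\geq\lambda\,{\rm Id}$ on $[0,T]\times B$.

\medskip
For $b=0$, solutions are constructed in \cite[Section 1]{JMW} in two settings. In the first, $X_0$ and $Z$ are square integrable, $\sigma$ is Lipschitz for the quadratic Vaserstein metric, and $\E\sup_t|X_t|^2<+\infty$. In the second, $X_0$ and $Z$ are arbitrary and $\sigma$ is Lipschitz for $|x-x'|+d_1(\nu,\nu')$. Since $X$ has no fixed time of discontinuity, $t\mapsto P_t$ is continuous for the relevant metric, so $\sigma_t(x)$ is jointly continuous. In both settings, {\bf (H)} therefore holds with $U=\R^k$ if $\sigma$ has rank $k$ everywhere. Uniqueness for \eqref{eds}, which is studied further in \cite{Ca,EJ}, will play no role.

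Our estimates concern standard equations
\begin{equation}\label{lin}
dX_t=b_t(X_t)dt+\sigma_t(X_{t^-})dZ_t
\end{equation}
under the following global assumptions, which ensure strong existence and uniqueness.

\medskip
\noindent{\bf Hypotheses (R):} The coefficients are Borel, bounded and Lipschitz in $x$, uniformly in $t$. There are constants $\Lambda\geq1$ and $\lambda>0$ such that
$$
|\sigma_t(x)|\leq\Lambda,\qquad|\sigma_t(x)-\sigma_t(x')|\leq\Lambda|x-x'|,\qquad\sigma_t\sigma_t^*\geq\lambda\,{\rm Id}.
$$
The process $Z$ is centered and its jumps are bounded by $1/(2\Lambda)$.

\begin{lem}\label{loc}
Assume {\bf (H)}. Suppose that the solution of \eqref{lin} has a density at positive times whenever it starts from a point, {\bf (R)} holds, and the noise has Gaussian covariance $a$ and L\'evy measure equal to $\beta$ near the origin. Then, for each $t\in(0,T]$, the restriction of $P_t$ to $U$ is absolutely continuous.
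\end{lem}

\begin{dem}
Let $B\subset U$ be a closed ball and $A$ a Lebesgue-null Borel subset of its interior $B^\circ$. It suffices to prove that $\P(X_t\in A)=0$. Let $\pi$ be the projection onto $B$. Then $\tilde\sigma_s=\sigma_s\circ\pi$ satisfies the bounds in {\bf (R)} for some $\Lambda,\lambda$. Remove from $Z$ its jumps larger than $1/(2\Lambda)$ and write the result as $\tilde Z_s+b_0s$, with $\tilde Z$ centered. Set $\tilde b_s=b_s\circ\pi+\tilde\sigma_sb_0$.

For $t_0<t$, let $Y$ solve \eqref{lin} on $[t_0,t]$ with data $(\tilde b,\tilde\sigma,\tilde Z)$ and $Y_{t_0}=X_{t_0}$. Conditioning on $X_{t_0}$ gives $\P(Y_t\in A)=0$. By pathwise uniqueness, $X=Y$ on $[t_0,\tau)$, where $\tau$ is the first time $s\geq t_0$ at which $X_s\notin B^\circ$ or $|\Delta Z_s|>1/(2\Lambda)$. Hence $\P(X_t\in A)\leq\P(X_t\in A,\ \tau\leq t)$. Almost surely, $X$ and $Z$ are continuous at $t$, so the right-hand side tends to $0$ as $t_0\uparrow t$.
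\end{dem}

\section{Absolute continuity of the marginals}

\noindent{\bf Hypotheses ($\bf H_1$):} At least one of the following conditions holds.

{\bf (a)} $V(r)/\log\log(1/r)\to+\infty$ as $r\to0$.

{\bf (b)} $\int_0^1\exp(-V(r)^\gamma)\frac{dr}r<+\infty$ for some $\gamma\in(0,1)$.

{\bf (c)} The absolutely continuous part of $\beta$ has infinite mass.

\begin{thm}\label{density}
Let $X$ be a solution of \eqref{eds}, and assume {\bf (H)} and {\rm($\bf H_1$)}. Then, for every $t\in(0,T]$, the restriction of $P_t$ to $U$ is absolutely continuous with respect to the Lebesgue measure.
\end{thm}

Condition {\bf (a)} is the central one. Condition {\bf (b)} allows $V$ to be smaller along sparse scales, and it follows from $\int_0^1\frac{dr}{rV(r)}<+\infty$. Condition {\bf (c)} contains the density theorem of \cite{JMW}, without its technical assumptions on $\beta$ and without differentiability of $\sigma$.

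We first describe the strategy. Let $h_j$ be the entropy of $P_t$ smoothed at scale $2^{-j}$, and let
$$
D_j=h_{j-1}-h_j,\qquad G_N=D_1+\dots+D_N .
$$
The $D_j$ are nonnegative and bounded, and $P_t$ has a density if $G_N$ is bounded in $N$. We shall prove, roughly, that
$$
\frac{dG_N}{dt}\leq C-c\sum_{j\leq N}V(2^{-j})D_j .
$$
If each $D_j$ decayed on its own, it would be of order $\exp(-ctV(2^{-j}))$, which is summable under {\bf (a)}. A choice of weights will replace this last step by a proof.

\subsection{A band-limited smoothing kernel}

Let $\phi\neq0$ be a Schwartz function whose Fourier transform is supported in the ball of radius $1/2$. Let $K$ be the probability density proportional to $|\phi|^2*\la\cdot\ra^{-m}$. It has a finite third moment, its Fourier transform vanishes outside the unit ball, and $K(x+z)\leq\la z\ra^mK(x)$.

Let $(\xi_i)_{i\geq0}$ be independent variables with density $K$, and let $\kappa_j$ be the density of $\eta_j=\sum_{i\geq j}2^{-i}\xi_i$. Then
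\begin{equation}\label{semi}
\kappa_j=(\kappa_0)_{[j]},\qquad\kappa_j=K_{[j]}*\kappa_{j+1}.
\end{equation}
Thus $\kappa_0$ inherits the three properties of $K$ listed above.

\begin{lem}\label{kernel}
For all $j,l\geq0$,
\begin{equation}\label{kap}
\kappa_j(x+z)\leq\la2^jz\ra^m\kappa_j(x),\qquad|\nabla^l\kappa_j|\leq C_l2^{jl}\kappa_j .
\end{equation}
Moreover, there is a function $\Psi=C\la\cdot\ra^{-2m}$ such that, for every convolution $q$ of $\kappa_j$ with a probability measure and every vector $v$ with $|v|\leq2^{-j}$,
\begin{equation}\label{rev}
|v\cdot\nabla q|\leq\Psi_{[j]}*|q-q(\cdot-v)| .
\end{equation}
\end{lem}

\begin{dem}
By scaling, take $j=0$. The first bound in \eqref{kap} is already known. Let $\chi$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$, and let $\psi$ be its inverse Fourier transform. Then $\nabla^l\kappa_0=\nabla^l\psi*\kappa_0$, so the second bound follows from the first.

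The function $s\mapsto is/(1-e^{-is})$ is smooth on $(-2\pi,2\pi)$. Therefore the formula
$$
\hat\psi_v(\xi)=\chi(\xi)\frac{iv\cdot\xi}{1-e^{-iv\cdot\xi}},\qquad|v|\leq1,
$$
defines a bounded family of Schwartz functions $\psi_v$. Since $\hat q$ vanishes outside the unit ball, $v\cdot\nabla q=\psi_v*(q-q(\cdot-v))$. This gives \eqref{rev}.
\end{dem}

\subsection{Estimates at a fixed time}

In this subsection, $X$ is any integrable random variable in $\R^k$, independent of $(\xi_i)$, and $\sigma:\R^k\to\R^{k\times d}$ satisfies the bounds in {\bf (R)}. The constants depend only on $k,d,\Lambda,\lambda$. For $y\in\R^d$, we define
$$
q_{j,y}(x)=\E\,\kappa_j(x-X-\sigma(X)y),\qquad q_j=q_{j,0},
$$
$$
h_j=h(q_j),\qquad D_j=h_{j-1}-h_j,\qquad G_N=h_0-h_N .
$$
The density $q_j$ satisfies \eqref{kap}. In particular $\log q_j$ is Lipschitz and $h_j$ is finite. The Fisher information matrix of the family $y\mapsto q_{j,y}$ at $y=0$ is
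$$
J_j=\int\frac{R_jR_j^*}{q_j},\qquad\mbox{where }R_j(x)=\E\big[\sigma(X)^*\nabla\kappa_j(x-X)\big].
$$
We keep $\sigma$ inside the expectation because this makes $J_j$ exactly monotone in $j$. To take it out, we use $\Theta_j(x)=\E[2^j|x-X|\kappa_j(x-X)]$. By \eqref{kap} and the Cauchy-Schwarz inequality,
\begin{equation}\label{comm}
|R_j-\sigma^*\nabla q_j|\leq C\Theta_j,\qquad\int\frac{\Theta_j^2}{q_j}\leq\int|z|^2\kappa_0(z)dz<+\infty .
\end{equation}

\begin{lem}\label{fisher}
(i) $0\leq J_j\leq J_{j+1}$ and $\tr J_j\leq C4^j$.

(ii) For $j\geq1$, $0\leq D_j\leq C$ and $D_j\leq C4^{-j}(1+\tr J_j)$.

(iii) If $j\leq N$ and $\Lambda|y|\leq2^{-j}$, then $y^*J_jy\leq CH(q_{N,y}|q_N)+C|y|^2$.
\end{lem}

\begin{dem}
{\it (i)} By \eqref{semi}, $R_j=K_{[j]}*R_{j+1}$ and $q_j=K_{[j]}*q_{j+1}$. The Cauchy-Schwarz inequality gives
$$
\frac{(y\cdot R_j)^2}{q_j}\leq K_{[j]}*\frac{(y\cdot R_{j+1})^2}{q_{j+1}},
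$$
and we integrate. The bound on the trace follows from $|R_j|\leq C2^jq_j$.

{\it (ii)} Convolution increases entropy, so $D_j\geq0$. Since $h_{j-1}\leq-\int q_{j-1}\log q_j$, we have
$$
D_j\leq\int K_{[j-1]}(z)H\big(q_j(\cdot-z)|q_j\big)dz .
$$
The inequality $s\coth s\leq1+|s|$ implies $(u-1)\log u\leq(\sqrt u-1)^2(4+|\log u|)$ for $u>0$. Hence
$$
H(f|g)\leq\int(f-g)\log\frac fg\leq\Big(4+\Big\|\log\frac fg\Big\|_\infty\Big)\int(\sqrt f-\sqrt g)^2 .
$$
For $f=q_j(\cdot-z)$ and $g=q_j$, the right-hand side is at most $(4+m2^j|z|)|z|^2I(q_j)/4$. As $K$ has a third moment, $D_j\leq C4^{-j}I(q_j)$. Finally, $I(q_j)\leq C4^j$ by \eqref{kap}, and $\lambda I(q_j)\leq2\tr J_j+C$ by \eqref{comm}.

{\it (iii)} Put $v=\sigma y$, so that $|v|\leq2^{-j}$ everywhere. Fix $x$ and apply \eqref{rev} with the constant vector $v(x)$:
$$
|v(x)\cdot\nabla q_j(x)|\leq\int\Psi_{[j]}(z)\,|q_j(x-z)-q_j(x-z-v(x))|\,dz .
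$$
By the mean value theorem and \eqref{kap},
\begin{align*}
|q_{j,y}(x-z)-q_j(x-z-v(x))|&\leq C2^j\la2^jz\ra^m\,\E\big[|v(X)-v(x)|\kappa_j(x-X)\big]\\
&\leq C|y|\la2^jz\ra^m\Theta_j(x).
\end{align*}
Since $\Psi\la\cdot\ra^m$ is integrable, these two bounds and \eqref{comm} give
$$
|y\cdot R_j|\leq\Psi_{[j]}*|q_{j,y}-q_j|+C|y|\Theta_j .
$$
By \eqref{kap}, $\Psi_{[j]}*q_j\leq Cq_j$. The Cauchy-Schwarz inequality then yields $(\Psi_{[j]}*|g|)^2\leq Cq_j\,\Psi_{[j]}*(g^2/q_j)$ for any function $g$. Using \eqref{comm} again,
$$
y^*J_jy\leq C\int\frac{(q_{j,y}-q_j)^2}{q_j}+C|y|^2 .
$$
Now $q_{j,y}\leq2^mq_j$, and $(u-1)^2\leq2^{m+1}(u\log u-u+1)$ on $[0,2^m]$. The integral is therefore at most $CH(q_{j,y}|q_j)$. By \eqref{semi}, $q_{j,y}$ and $q_j$ are the convolutions of $q_{N,y}$ and $q_N$ with one and the same probability measure. Hence $H(q_{j,y}|q_j)\leq H(q_{N,y}|q_N)$.
\end{dem}

The next lemma controls the entropy lost under a Lipschitz deformation, uniformly in the scale.

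\begin{lem}\label{deform}
Let $v:\R^k\to\R^k$ be bounded, with Lipschitz constant at most $\varepsilon\leq1/2$. Let $F(\theta)$ be the entropy of $X+\theta v(X)+\eta_N$. Then $F$ is $C^2$ on $[-1,1]$, with $|F'|\leq C\varepsilon$ and $F''\geq-C\varepsilon^2$, where $C$ does not depend on $N$.
\end{lem}

\begin{dem}
Let $X'$ be a copy of $X$, independent of $(X,\eta_N)$, and let $\E'$ denote integration in $X'$ only. Set
$$
X_\theta=X+\theta v(X),\qquad X'_\theta=X'+\theta v(X'),\qquad Y=X_\theta-X'_\theta+\eta_N .
$$
Then $F(\theta)=-\E\log S(\theta)$, where $S(\theta)=\E'\kappa_N(Y)$. The derivative of $Y$ in $\theta$ is the bounded variable $\zeta=v(X)-v(X')$. By \eqref{kap}, for $l=1,2$,
$$
|S^{(l)}|\leq C2^{Nl}\,\E'\big[|\zeta|^l\kappa_N(Y)\big].
$$
The ratios $S^{(l)}/S$ are thus bounded, and we may differentiate under the expectation:
$$
F'=-\E\frac{S'}S,\qquad F''=-\E\frac{S''}S+\E\Big(\frac{S'}S\Big)^2 .
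$$
Let ${\mathbb Q}$ be the probability with density $\kappa_N(Y)/S$ with respect to the law of $(X,\eta_N,X')$. We obtain
$$
|F'|\leq C2^N\E_{\mathbb Q}|\zeta|,\qquad F''\geq-C4^N\E_{\mathbb Q}|\zeta|^2 .
$$
Under ${\mathbb Q}$, the variable $\eta_N$ keeps its density $\kappa_N$. The variable $Y$ also has density $\kappa_N$. Indeed, $S$ is the density of $X_\theta+\eta_N$ evaluated at $X_\theta+\eta_N$, so for bounded $g$,
$$
\E_{\mathbb Q}\,g(Y)=\int\E'\big[g(x-X'_\theta)\kappa_N(x-X'_\theta)\big]dx=\int g\kappa_N .
$$
Finally, $|\zeta|\leq\varepsilon|X-X'|\leq2\varepsilon|X_\theta-X'_\theta|=2\varepsilon|Y-\eta_N|$. Hence $\E_{\mathbb Q}|\zeta|^2\leq C\varepsilon^24^{-N}$, and the lemma follows.
\end{dem}

\begin{lem}\label{crit}
If $\sup_NG_N<+\infty$, then $X$ has a density.
\end{lem}

\begin{dem}
The integrals $\int q_N\log q_N=G_N-h_0$ are bounded above. Since $-u\log u\leq u|x|+e^{-|x|}$ and the first moments of the $q_N$ are bounded, $\int q_N\log^+q_N$ is bounded by some constant $C_X$. For an open set $O$ and $L>1$, this gives $\int_Oq_N\leq L\,{\rm Leb}(O)+C_X/\log L$. As $X+\eta_N\to X$, the same bound holds for $\P(X\in O)$. We conclude by outer regularity of the Lebesgue measure.
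\end{dem}

\subsection{Production of entropy}

Now let $X$ solve \eqref{lin} under {\bf (R)}, with $X_0$ bounded. The quantities of the previous subsection, built from $X_t$ and $\sigma_t$, become functions of $t$. We write $V_j=V(2^{-j}/\Lambda)$. From now on $C$ may also depend on $b$, $a$, $\beta$ and $T$, but not on $N$, $t$ or the law of $X_0$.

\begin{prop}\label{prod}
The function $G_N$ is absolutely continuous on $[0,T]$, and $G_N'\leq C$ almost everywhere. Moreover, there is $c_*>0$, depending only on $k,d,\Lambda,\lambda$, with the following property. Let $(\ell_j)_{j\geq0}$ be a positive sequence such that $\ell_{j+1}\leq2\ell_j$ for all $j$, and $\ell_j\leq V_j$ for all large $j$. Then there is a constant $C_\ell$ such that, for all $N\geq1$ and almost all $t$,
\begin{equation}\label{key}
G_N'(t)\leq C_\ell-c_*\sum_{j=1}^N\ell_jD_j(t).
\end{equation}
\end{prop}

\begin{dem}
{\it Step 1: the derivative of $h_N$.} The generator of \eqref{lin} is
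$$
{\mathcal L}_tf=b_t\cdot\nabla f+\frac12\tr(\sigma_ta\sigma_t^*\nabla^2f)+\int\big[f(\cdot+\sigma_ty)-f-\sigma_ty\cdot\nabla f\big]\beta(dy).
$$
By It\^o's formula, $t\mapsto q_N(t,x)$ is absolutely continuous, with derivative $\E[({\mathcal L}_t\kappa_N(x-\cdot))(X_t)]$. The jumps being bounded, \eqref{kap} gives $|\partial_tq_N|\leq C_Nq_N$. Consequently $|\log q_N(t,x)|/\la x\ra$ is bounded on $[0,T]\times\R^k$. Also, $\int\la x\ra q_N(t,x)dx$ is bounded in $t$. Fubini's theorem and $\int\partial_tq_N=0$ then show that $h_N$ is absolutely continuous, with
$$
h_N'(t)=\E\big[{\mathcal L}_tf(X_t)\big],\qquad\mbox{where }f(x)=-\E\log q_N(t,x+\eta_N).
$$
By \eqref{kap}, the derivatives of $f$ of order $l\geq1$ are bounded by $C_l2^{Nl}$. In particular $|h_0'|\leq C$.

{\it Step 2: the terms of the generator.} We fix $t$ and drop it from the notation. Let $v$ and $F$ be as in Lemma \ref{deform}, and let $q^\theta$ be the density of $X+\theta v(X)+\eta_N$. Then
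$$
\E f(X+\theta v(X))=-\int q^\theta\log q_N=F(\theta)+H(q^\theta|q_N).
$$
The last term is nonnegative and vanishes at $\theta=0$. It is differentiable, as the difference of the other two. Hence $\E[v\cdot\nabla f(X)]=F'(0)$. Taking for $v$ a small fixed multiple of $b$, we get
$$
|\E[b\cdot\nabla f(X)]|\leq C .
$$
Next take $v=\sigma y$, with $\Lambda|y|\leq1/2$. Lemma \ref{deform} and Lemma \ref{fisher} (iii) show that, whenever $j\leq N$ and $\Lambda|y|\leq2^{-j}$,
\begin{align}
\E\big[f(X+\sigma(X)y)-f(X)-\sigma(X)y\cdot\nabla f(X)\big]&\geq H(q_{N,y}|q_N)-C|y|^2\notag\\
&\geq c\,y^*J_jy-C|y|^2.\label{jump}
\end{align}
Letting $y\to0$ along each direction, with $j=N$, gives $\frac12\E[\sigma^*\nabla^2f\,\sigma(X)]\geq cJ_N-C\,{\rm Id}$. This controls the Gaussian term.

{\it Step 3: summation over the scales.} For each $y$ we use \eqref{jump} with the largest admissible index. With $J_{-1}=0$, the corresponding matrix is
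$$
\sum_{j=0}^N{\bf 1}_{\{\Lambda|y|\leq2^{-j}\}}(J_j-J_{j-1}).
$$
We integrate with respect to $\beta$ and add the drift and Gaussian terms. Since $J_j-J_{j-1}\geq0$,
$$
h_N'\geq-C+c\sum_{j=0}^N\tr\big[(J_j-J_{j-1})M(2^{-j}/\Lambda)\big]\geq-C+\frac c{\Lambda^2}\sum_{j=0}^N4^{-j}V_j\tr(J_j-J_{j-1}).
$$
In particular $G_N'=h_0'-h_N'\leq C$.

By Lemma \ref{fisher} (i), replacing $V_j$ by $\ell_j$ in the last sum increases it by at most a constant, because $\ell_j>V_j$ for finitely many $j$ only. Next, $4^{-j}\ell_j-4^{-j-1}\ell_{j+1}\geq4^{-j}\ell_j/2$. Summation by parts and Lemma \ref{fisher} (ii) therefore give
$$
\sum_{j=0}^N4^{-j}\ell_j\tr(J_j-J_{j-1})\geq\frac12\sum_{j=0}^N4^{-j}\ell_j\tr J_j\geq c\sum_{j=1}^N\ell_jD_j-\sum_{j\geq1}4^{-j}\ell_j .
$$
The last series converges since $\ell_j\leq2^j\ell_0$. This proves \eqref{key}.
\end{dem}

\begin{prop}\label{bound}
Assume {\bf (R)}. Suppose that {\bf (b)} holds, or that
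\begin{equation}\label{quant}
\liminf_{r\to0}\frac{V(r)}{\log\log(1/r)}>\frac2{c_*T}.
\end{equation}
Then $G_N(T)$ is bounded uniformly in $N$ and in the bounded initial condition $X_0$.
\end{prop}

\begin{dem}
Assume first \eqref{quant}. The sequence $\ell_j=\frac2{c_*T}\log(j+2)$ is admissible in Proposition \ref{prod}. The weights
$$
\omega_j(t)=(j+2)^{-2(1-t/T)}
$$
lie in $(0,1]$, are nonincreasing in $j$, and satisfy $\omega_j'=c_*\ell_j\omega_j$. Fix $N$. Put $\alpha_n=\omega_n-\omega_{n+1}$ for $n<N$, and $\alpha_N=\omega_N$. These numbers are nonnegative and $\sum_{n=j}^N\alpha_n=\omega_j$, so that
$$
W(t):=\sum_{j=1}^N\omega_jD_j=\sum_{n=1}^N\alpha_nG_n .
$$
Applying \eqref{key} to each $G_n$, we find
$$
W'=\sum_{j=1}^N\omega_j'D_j+\sum_{n=1}^N\alpha_nG_n'\leq\sum_{j=1}^N(\omega_j'-c_*\ell_j\omega_j)D_j+C_\ell\,\omega_1\leq C_\ell .
$$
Since $\omega_j(T)=1$ and $D_j(0)\leq C$, we conclude that
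$$
G_N(T)=W(T)\leq C\sum_{j\geq1}(j+2)^{-2}+C_\ell T .
$$

Assume now {\bf (b)}. We have $V(r')\leq4V(r)$ for $r/2\leq r'\leq r$, so $\sum_j\exp(-(4V_j)^\gamma)<+\infty$. Hence $V_j\to+\infty$, and at most $C\exp((4u)^\gamma)$ indices satisfy $V_j\leq u$. The sequence $\ell_j=\min_{i\leq j}2^{j-i}(V_i\vee1)$ is admissible. If $\ell_j\leq u$, there is $i\in[j-\log_2u,j]$ with $V_i\leq u$. Fix $\gamma'\in(\gamma,1)$. For $u\geq1$, at most $C\exp(u^{\gamma'})$ indices then satisfy $\ell_j\leq u$. Since the $D_j$ are bounded,
$$
\sum_{j=1}^N\ell_jD_j\geq u\big(G_N-C_1\exp(u^{\gamma'})\big),\qquad u\geq1,
$$
for some constant $C_1$. When $G_N$ is large, we choose $u$ so that $C_1\exp(u^{\gamma'})=G_N/2$. By \eqref{key}, there is $G_*>1$, independent of $N$, such that
$$
G_N'\leq-c\,G_N(\log G_N)^{1/\gamma'}\quad\mbox{almost everywhere on }\{G_N>G_*\}.
$$
If $G_N(T)>G_*$, it follows that $G_N>G_*$ on all of $[0,T]$. Integration then gives
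$$
(\log G_N(T))^{1-1/\gamma'}\geq c(1/\gamma'-1)T .
$$
The exponent on the left is negative, so this bounds $G_N(T)$.
\end{dem}

\begin{dem}[of Theorem \ref{density}]
Hypotheses ($\bf H_1$) depend only on $a$ and on $\beta$ near the origin. By Lemma \ref{loc}, it suffices to show that $X_T$ has a density when $X$ solves \eqref{lin} under {\bf (R)}, $X_0$ is deterministic and $T>0$ is arbitrary. In cases {\bf (a)} and {\bf (b)}, this follows from Proposition \ref{bound} and Lemma \ref{crit}.

In case {\bf (c)}, we let one jump create a density and then propagate it, in the spirit of \cite{FG}. Let $A$ be a Lebesgue-null Borel set, and let $u(s,x)$ be the probability that the solution started from $x$ at time $s$ belongs to $A$ at time $T$. Suppose that the solution starts at time $s$ from the uniform law on a ball $B$. Then $h_N(s)\geq\log{\rm Leb}(B)$, so $G_N(s)$ is bounded in $N$. Since $G_N'\leq C$, so is $G_N(T)$. By Lemma \ref{crit}, $\int_Bu(s,x)dx=0$. Thus, for every $s$, $u(s,\cdot)=0$ almost everywhere.

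Let $S_0$ be a Lebesgue-null Borel set carrying the singular part of $\beta$. Put $S_\varepsilon=\{|y|>\varepsilon\}\setminus S_0$, and let $\tau$ be the first time at which $Z$ has a jump in $S_\varepsilon$. On $\{\tau\leq T\}$, given $(\tau,X_{\tau^-})$, the jump $\Delta Z_\tau$ has a density. So has $X_\tau=X_{\tau^-}+\sigma_\tau(X_{\tau^-})\Delta Z_\tau$, because $\sigma$ has rank $k$. By the strong Markov property,
$$
\P(X_T\in A)\leq\E\big[u(\tau,X_\tau){\bf 1}_{\{\tau\leq T\}}\big]+\P(\tau>T)=e^{-T\beta(S_\varepsilon)}.
$$
The right-hand side tends to $0$ as $\varepsilon\to0$.
\end{dem}

\section{The Fokker-Planck equation and atomic L\'evy measures}

Let $L$ be the generator of $Z$. We denote by ${\mathcal L}[\nu]\varphi(x)$ the value at $y=0$ of $L$ applied to $y\mapsto\varphi(x+\sigma(x,\nu)y)$. The following statement extends to any dimension, and to any noise satisfying ($\bf H_1$), the existence of function solutions obtained in \cite{JMW} for one-dimensional symmetric stable noise.

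\begin{cor}
Assume {\rm($\bf H_1$)}. Let $\sigma$ be Lipschitz for $|x-x'|+d_1(\nu,\nu')$ and of rank $k$ everywhere. For every $\mu\in{\mathcal P}(\R^k)$ there are probability densities $(p_t)_{0<t\leq T}$ such that, for all $\varphi\in C^2_c(\R^k)$,
$$
\int\varphi p_t=\int\varphi\,d\mu+\int_0^t\int{\mathcal L}[p_s]\varphi(x)\,p_s(x)\,dx\,ds .
$$
\end{cor}

\begin{dem}
By \cite[Subsection 1.2]{JMW}, equation \eqref{eds} with $b=0$ has a solution with initial law $\mu$, whose marginals satisfy this identity as measures. We saw in Section 1 that {\bf (H)} holds with $U=\R^k$, so Theorem \ref{density} applies.
\end{dem}

For instance, when $k=d=1$, the corollary covers the difference operator
$$
{\mathcal L}[\nu]\varphi(x)=\sum_{n\geq1}\log^2(n+1)\big[\varphi(x+2^{-n}\sigma(x,\nu))+\varphi(x-2^{-n}\sigma(x,\nu))-2\varphi(x)\big],
$$
for which $V(r)$ is of order $(\log\log(1/r))^2$. With one logarithm less, the theorem fails, already for $\sigma=1$.

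\begin{prop}\label{sharp}
Let $\varrho>0$, and let $Z$ be the driftless subordinator with L\'evy measure $\beta=\varrho\sum_{n\geq1}\log(n+1)\delta_{2^{-n}}$. Then $V(r)\geq\frac\varrho4\log\log(1/r)$ for $r<1/e$. The law of $Z_t$ is singular for $t<1/(8\varrho)$. It is absolutely continuous for $t>C/\varrho$, where $C$ is an absolute constant.
\end{prop}

Thus the infinite limit in {\bf (a)} cannot be replaced by any finite lower bound. Taking $\varrho>4$ shows that $\gamma=1$ cannot be allowed in {\bf (b)}.

\medskip
\begin{dem}
For $2^{-n}\leq r<2^{1-n}$ we have $V(r)\geq\frac\varrho4\log(n+1)$ and $\log(1/r)\leq n$, which gives the first assertion. The last one follows from Proposition \ref{bound} and Lemma \ref{crit}, applied to the centered process with $\sigma=\Lambda=\lambda=1$.

Let $t<1/(8\varrho)$. We adapt the classical singularity argument for Riesz products \cite{Zy}. Put $\varphi_n=\E\exp(2\pi i2^nZ_t)$. Since $\sum_{l\geq1}(1-\cos(2\pi2^{-l}))<7/2$, we have, for large $n$,
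$$
|\varphi_n|=\exp\Big(-\varrho t\sum_{l\geq1}\log(n+l+1)\big(1-\cos(2\pi2^{-l})\big)\Big)\geq n^{-4\varrho t}.
$$
Define
$$
S_N(x)=\sum_{n=N+1}^{2N}\frac{\overline{\varphi_n}}{|\varphi_n|}e^{2\pi i2^nx}.
$$
Then $\int_0^1|S_N|^2=N$, and $\E S_N(Z_t)\geq N(2N)^{-4\varrho t}$ for large $N$. The frequencies with $n\geq l$ are unaffected by a shift of $2^{-l}$, so
$$
|S_N(x+2^{-l})-S_N(x)|\leq2\pi\min(1,2^{2N+1-l}).
$$
The It\^o isometry for the martingale $s\mapsto\E[S_N(Z_t)|Z_s]$ yields
$$
{\rm Var}\,S_N(Z_t)\leq t\int\sup_x|S_N(x+y)-S_N(x)|^2\beta(dy)\leq CN\log N .
$$
Choose $\theta\in(1/2,1-4\varrho t)$ and consider the $1$-periodic sets $E_N=\{|S_N|>N^\theta\}$. Chebyshev's inequality gives $\P(Z_t\in E_N)\to1$ and ${\rm Leb}(E_N\cap[0,1])\leq N^{1-2\theta}$. Hence $\limsup_nE_{2^n}$ is Lebesgue-null and contains $Z_t$ almost surely.
\end{dem}

One might hope to replace ($\bf H_1$) by smoothness of the law of $Z_t$, or by growth of its characteristic exponent. This is impossible.

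\begin{prop}\label{smooth}
There are a subordinator $Z$ and a smooth function $\sigma\geq1/2$ on $\R$, with bounded derivatives, having the following properties for every $t>0$.

(i) $|\E e^{i\xi Z_t}|\leq\exp(-ct|\xi|^{4/125})$ for large $|\xi|$. In particular $Z_t$ has a $C^\infty$ density.

(ii) The solution of $X_t=1+\int_0^t\sigma(X_{s^-})dZ_s$ has a singular law at time $t$.
\end{prop}

\begin{dem}
Let $Q_n=2^{4\cdot5^n}$, so that $Q_{n+1}=Q_n^5$, and let $N_n=Q_n^{3/4}$. Let $Z$ be the driftless subordinator with L\'evy measure
$$
\beta=\sum_{n\geq1}\frac{Q_n^{1/25}}{N_n}\sum_{j=1}^{N_n}\delta_{\exp(j/Q_n)-1}.
$$
Choose $\sigma$ constant on $(-\infty,0]$ and equal to $x$ on $[1,+\infty)$.

{\it (i)} For every $n$,
$$
|\E e^{i\xi Z_t}|\leq\exp\big(-tQ_n^{1/25}(1-|\Sigma_n(\xi)|)\big),\qquad\mbox{where }\Sigma_n(\xi)=\frac1{N_n}\sum_{j=1}^{N_n}\exp(i\xi e^{j/Q_n}).
$$
We use two classical bounds on $|\sum_{j=1}^Ne^{2\pi ig(j)}|$, see \cite[Theorems 2.1 and 2.2]{GK}. This sum is at most $C/\mu$ if $g'$ is monotone and stays at distance at least $\mu$ from $\Z$. It is at most $C(N\mu^{1/2}+\mu^{-1/2})$ if $\mu\leq g''\leq3\mu$. With $g(x)=\xi e^{x/Q_n}/(2\pi)$, they give
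$$
|\Sigma_n(\xi)|\leq C\frac{Q_n^{1/4}}\xi\quad\mbox{if }0<\xi\leq Q_n,\qquad
|\Sigma_n(\xi)|\leq C\Big(\frac{\xi^{1/2}}{Q_n}+\frac{Q_n^{1/4}}{\xi^{1/2}}\Big)\quad\mbox{if }\xi\geq Q_n .
$$
Hence, for a large fixed $C_0$ and all large $n$, we have $|\Sigma_n|\leq1/2$ on $[C_0Q_n^{1/4},C_0Q_{n+1}^{1/4}]$. These intervals cover a half-line, and on the $n$-th one $Q_n\geq(\xi/C_0)^{4/5}$. This proves (i).

{\it (ii)} Since $X\geq1$, we have $X_t=\prod_{s\leq t}(1+\Delta Z_s)$. Therefore $\log X_t=\sum_nY_n$, where $Y_n\geq0$ collects the jumps coming from the $n$-th term of $\beta$. We have $Y_n\in Q_n^{-1}\Z$ and $\E Y_n\leq tQ_n^{-21/100}$. As $Q_l$ divides $Q_n$ for $l\leq n$,
$$
\E\,{\rm dist}(Q_n\log X_t,\Z)\leq Q_n\sum_{l>n}\E Y_l\leq CtQ_n^{-1/20}.
$$
This is summable in $n$. Almost surely, $\log X_t$ thus belongs to the set of those $u$ for which $e^{2\pi iQ_nu}\to1$. By the Riemann-Lebesgue lemma, this set is Lebesgue-null.
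\end{dem}

\begin{rem}\rm
Theorem \ref{density} identifies the critical order of growth of $V$. It is not a necessary and sufficient condition on $\beta$, and we know of no such condition even for $\sigma=1$. We also leave open whether {\bf (a)} and {\bf (b)} can be merged into the single requirement that $\int_0^1e^{-\varepsilon V(r)}\frac{dr}r$ be finite for every $\varepsilon>0$. The obstacle in our proof is that \eqref{key} controls only the partial sums of the $D_j$, which forces the weights $\omega_j$ to be monotone in $j$.
\end{rem}

\end{document}
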